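\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\Rea{\operatorname{Re}}
\def\Ima{\operatorname{Im}}
\def\B{{\mathcal B}}
\begin{document}
\title{Zeros of Laplace transforms of positive measures on a half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the zero sets of entire absolutely monotonic functions. This solves a problem of Ostrovskii.
\smallskip

MSC Primary: 30D20, 44A10, secondary: 26C10, 60E10.
\smallskip

Keywords: absolutely monotonic function, characteristic function, zero set, positive coefficients, Lorentz degree.
\end{abstract}

\section{Introduction and results}

This paper solves a problem of I.~V.~Ostrovskii \cite{O} that comes from the theory of characteristic functions of probability distributions.

An entire function $f\not\equiv0$ is \emph{absolutely monotonic} if $f$ and all its derivatives are non-negative on the real line. By Bernstein's theorem, this means that
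\begin{equation}\label{am}
f(z)=\int_0^\infty e^{zu}\,d\mu(u)
\end{equation}
for all $z$, with a positive measure $\mu$. Let $E$ be a sequence of complex numbers without finite accumulation points. We call $E$ a \emph{zero set} if it is the sequence of all zeros, counted with multiplicity, of a function \eqref{am}. Ostrovskii's problem is to describe the zero sets.

The answer involves polynomials with positive coefficients. The \emph{Lorentz degree} $d(P)$ of a polynomial $P$ which is positive on $[-1,1]$ is the least $N$ for which
\begin{equation}\label{lor}
P(t)=\sum_{j=0}^N c_j(1+t)^j(1-t)^{N-j},\quad c_j\geq0.
\end{equation}
Equivalently, it is the least $N$ such that $(1+v)^NP((v-1)/(v+1))$ is a polynomial with non-negative coefficients. It is always finite; see \cite{ES,E}. For $k\geq1$ we rescale the points of $E$ lying in a disk around $-2^{k+1}$ and put
$$P_k(t)=\prod(t-b),\quad\mbox{where}\quad b=2+2^{-k}a,\quad a\in E,\quad |b|\leq3/2.$$
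An empty product equals $1$.
\medskip

\noindent
{\bf Theorem 1.} {\em A sequence $E$ is a zero set if and only if
\begin{itemize}
\item[$(i)$] $E$ is invariant under complex conjugation, multiplicities included, and has no real points;
\item[$(ii)$] $\displaystyle\sum_{a\in E,\ \Rea a\leq h}\frac{1+|\Rea a|}{1+|a|^2}<\infty$ for every real $h$;
\item[$(iii)$] $\displaystyle\sum_{k=1}^\infty 2^{-k}d(P_k)<\infty$.
\end{itemize}
In this case $\mu$ can be chosen with a continuous density which is positive on $(0,\infty)$.}
\medskip

For measures on the whole line the corresponding problem was solved by Kamynin and Ostrovskii \cite{KO}. There $(i)$ has to be supplemented only by a bound on the number of zeros in vertical strips. For the half-line, the necessity of $(i)$ and of the Blaschke condition $(ii)$ is classical. Ostrovskii \cite{O} settled the case of finite sets. Katkova and Vishnyakova \cite{KV1,KV2,KV3} found further necessary conditions, and solved the problem for sets which omit an angle $|\arg z-\pi|<\alpha$. Theorem~1 needs no such restriction.

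Our construction also gives a condition which involves distances only. For a polynomial $P$ let
$$s(P)=\max_{-1\leq t\leq1}\ \sum_{P(b)=0}\frac1{|t-b|^2},$$
the zeros being counted with multiplicity.
\medskip

\noindent
{\bf Theorem 2.} {\em Let $E$ satisfy $(i)$ and $(ii)$. If
\begin{equation}\label{metric}
\sum_{k=1}^\infty2^{-k}s(P_k)<\infty,
\end{equation}
then $E$ is a zero set. This condition is also necessary if the intervals
\begin{equation}\label{shadow}
[\Rea a-2\Ima a,\ \Rea a+2\Ima a],\quad a\in E,\quad \Ima a>0,
\end{equation}
are pairwise disjoint after finitely many of them are removed.}
\medskip

If $E$ omits an angle around the negative ray, then $s(P_k)=O(\deg P_k)$, and \eqref{metric} follows from $(ii)$. So for such sets $(i)$ and $(ii)$ suffice, and we recover the case treated by Katkova and Vishnyakova. For an example which omits no such angle, take the points $-n^4\pm in^q$, $n\geq1$, where $0<q<3$. Here $s(P_k)$ has the order $4^{k(1-q/4)}$, so these points form a zero set exactly when $q>2$.

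One may ask whether the signs of coefficients can be eliminated from Theorem~1. The next result shows that every description of zero sets contains a test for non-negativity of the coefficients of a polynomial.
\medskip

\noindent
{\bf Theorem 3.} {\em Let $Q$ be a real polynomial which is positive on $[0,\infty)$. The zeros of the entire function
$$F_Q(z)=\prod_{j=1}^\infty\frac{Q(\exp(2^{-j}z+4^j))}{Q(\exp 4^j)}$$
satisfy $(i)$ and $(ii)$. If $Q$ has non-negative coefficients, then $F_Q$ is absolutely monotonic. Otherwise the zeros of $F_Q$ do not form a zero set.}
\medskip

For instance, the square of $Q(v)=1+v-v^2/4+v^3+v^4$ has positive coefficients. Thus the zeros of $F_Q$ are not a zero set, but become one when their multiplicities are doubled. Moreover, $F_Q$ is bounded in the left half-plane and satisfies $|F_Q(z)|\leq F_Q(\Rea z)$, because $F_Q^2$ has these properties. So these two properties of the functions \eqref{am} do not account for all restrictions on their zeros.

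To prove sufficiency we multiply a function with the given zeros by a high power of a zero-free function, and verify positivity by the saddle point method. For Taylor coefficients this use of the method is well known; see Hayman \cite{H} and, for high powers, De~Angelis \cite{DA}.

\section{Proof of Theorem 1}

The letters $c$ and $C$ denote positive constants which may change from one occurrence to the next. In the two lemmas below they are absolute.
\medskip

\noindent
{\bf Lemma 1.} {\em Let $G$ be holomorphic for $|t|<7/4$ and positive for real $t$. Suppose that $n\geq1$, $|G|\leq e^n$ and $\max_{|t|\leq1/4}|G(t)|\geq e^{-n}$. Let $P$ be the monic polynomial formed from the zeros of $G$ in $|t|\leq3/2$. Then $\deg P\leq Cn$, and $G=Pe^g$ for $|t|<3/2$, where $g$ is real on the real axis and
$$|g(t)|+|g'(t)|+|g''(t)|\leq Cn,\quad |t|\leq7/5.$$}

\noindent
{\em Proof.} Choose $t_0$ with $|t_0|\leq1/4$ and $|G(t_0)|\geq e^{-n}$. Jensen's formula, applied after an automorphism of the disk which moves $t_0$ to the center, gives $\deg P\leq Cn$. We have $|P(t)|\geq8^{-\deg P}$ for $|t|=13/8$, and $|P(t_0)|\leq2^{\deg P}$. Hence $g=\log(G/P)$ satisfies $\Rea g\leq Cn$ in $|t|<3/2$ and $\Rea g(t_0)\geq-Cn$. By Harnack's inequality $|\Rea g|\leq Cn$ for $|t|\leq1.45$. As $g(0)$ is real, the Schwarz formula yields the assertion.
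\medskip

\noindent
{\bf Lemma 2.} {\em If in addition $G(t)=\int e^{tu}d\sigma(u)$ with a probability measure $\sigma$ on the real line, then $d(P)\leq Cn$.}
\medskip

\noindent
{\em Proof.} The polynomials \eqref{lor} form a closed convex cone $\B_N$. We have $\B_N\subset\B_{N+1}$ and $\B_M\B_N\subset\B_{M+N}$. Expanding
$$2^j(1\pm t^j)=\big((1+t)+(1-t)\big)^j\pm\big((1+t)-(1-t)\big)^j,$$
we see that $1\pm t^j\in\B_j$.

For a real power series $\psi=\sum\psi_jt^j$ put $\|\psi\|_r=\sum|\psi_j|r^j$. With suitable signs $\varepsilon_j$,
\begin{equation}\label{shift}
\|\psi\|_1+\psi(t)=\sum_{j\geq0}|\psi_j|(1+\varepsilon_jt^j).
\end{equation}
Let $r=5/4$ and suppose that $\|\psi\|_r<\infty$. Exponentiating \eqref{shift} gives
$$e^{\psi(t)}=e^{-\|\psi\|_1}\Big(1+\sum_{m\geq1}\frac1{m!}\sum_{j_1,\ldots,j_m}\ \prod_{l=1}^m|\psi_{j_l}|(1+\varepsilon_{j_l}t^{j_l})\Big).$$
We separate the terms with $j_1+\ldots+j_m\leq N$ from the rest and obtain
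\begin{equation}\label{split}
e^\psi=e^{-\|\psi\|_1}+U_\psi+S_\psi,\quad U_\psi\in\B_N,\quad
\|S_\psi\|_1\leq r^{-N}e^{2\|\psi\|_r-\|\psi\|_1}.
\end{equation}
Now take $\psi(t)=ut-g(t)$. Lemma~1 and Cauchy's inequalities give $\|g\|_r\leq Cn$, so that
$$\|\psi\|_1\leq|u|+Cn,\quad 2\|\psi\|_r-\|\psi\|_1\leq\tfrac32|u|+Cn.$$
Further, $\int e^{3|u|/2}d\sigma\leq G(3/2)+G(-3/2)\leq2e^n$, and so $\int e^{-|u|}d\sigma\geq e^{-n}/2$ by the Cauchy--Schwarz inequality. Since $P=\int e^{ut-g}d\sigma(u)$, integration of \eqref{split} yields
$$P=\delta+U+S,\quad \delta\geq e^{-Cn},\quad U\in\B_N,\quad\|S\|_1\leq r^{-N}e^{Cn},$$
where $\delta$ is a constant. We can thus choose $N$ with $\deg P\leq N\leq Cn$ and $\|S\|_1\leq\delta$. Then $S=P-\delta-U$ is a polynomial of degree at most $N$, and \eqref{shift} shows that $\delta+S\in\B_N$. Hence $P\in\B_N$.
\medskip

\noindent
{\em Proof of Theorem 1.} We begin with necessity. A function \eqref{am} is positive on the real line and bounded in each half-plane $\Rea z<h+1$. This gives $(i)$ and $(ii)$. The function $\varphi=f'/f$ is non-negative and non-decreasing on the real line. Put $x_k=-2^{k+1}$ and
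\begin{equation}\label{Gk}
G_k(t)=\frac{f(x_k+2^kt)}{f(x_k)}\exp\big(-2^k\varphi(x_k)t\big).
\end{equation}
This is the Laplace transform of a probability measure. Integrating its logarithmic derivative, we find that $|G_k(t)|\leq G_k(\Rea t)\leq e^{n_k}$ for $|t|<7/4$, where
\begin{equation}\label{nk}
n_k=1+2^{k+1}\big(\varphi(-2^{k-2})-\varphi(-2^{k+2})\big).
\end{equation}
By telescoping, $\sum2^{-k}n_k<\infty$. Lemma~2 gives $d(P_k)\leq Cn_k$, and $(iii)$ follows.
\medskip

We turn to sufficiency. Let $G$ be holomorphic in the unit disk and positive on $(-1,1)$, and write $\gamma=G'/G$. We call $G$ \emph{$N$-regular} if
\begin{equation}\label{reg}
|\gamma(\tau)|\leq N,\quad
\big|G(t)e^{-\gamma(\tau)(t-\tau)}\big|\leq G(\tau)e^{N|t-\tau|^2}
\end{equation}
for real $\tau$ with $|\tau|\leq3/4$ and complex $t$ with $|t|\leq7/8$. For these $\tau$ and $t$ it follows that
\begin{equation}\label{har}
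|G(t)|\leq e^{5N}G(\tau).
\end{equation}
The product of an $M$-regular and an $N$-regular function is $(M+N)$-regular. If $g$ is real on the real axis and $|g'|,|g''|\leq N$ for $|t|\leq7/8$, then $e^g$ is $N$-regular. In particular, the non-zero terms in \eqref{lor} are $CN$-regular. So $(iii)$ implies
\begin{itemize}
\item[$(iii')$] each $P_k$ is a finite sum of $M_k$-regular functions, where $\sum2^{-k}M_k<\infty$.
\end{itemize}
We shall use only $(i)$, $(ii)$ and $(iii')$.

The required function will be $f=Fe^{AK}$. The factor $F$ carries the zeros, $K$ is an entire function adapted to $F$, and $A$ is a large number. From now on constants may depend on $F$ and $K$, but not on $A$, $k$ or the variables. Both $F$ and $K$ are built from
$$\kappa(z)=\int_0^1\frac{e^{zu}-1}u\,du,$$
whose properties are collected in Lemma~3 in the Appendix.
\medskip

\noindent
1. We construct an entire function $F$ with zero sequence $E$ which is positive on the real line and bounded in every half-plane $\Rea z\leq h$.

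Let $a_1,a_2,\ldots$ be the points of $E$ in the upper half-plane. For an integer $m\geq1$ and $\Rea a\leq m$ put
$$B_{a,m}(z)=\frac{(z-a)(z-\overline a)}{(z-a^*)(z-\overline{a^*})},\quad a^*=2(m+1)-\overline a.$$
Then $|B_{a,m}(z)|\leq1$ for $\Rea z\leq m+1$, and
$$1-B_{a,m}(0)=\frac{4(m+1)(m+1-\Rea a)}{|a^*|^2},\quad |a^*|^2\geq1+|a|^2.$$
By $(ii)$, for each $m$ the sum of $1-B_{a_n,m}(0)$ over those $n$ for which $\Rea a_n\leq m$ is finite. Choose integers $\nu_1<\nu_2<\ldots$ so that the part of this sum with $n\geq\nu_m$ is less than $2^{-m}$. Let $m(n)=m$ for $\nu_m\leq n<\nu_{m+1}$, and $m(n)=1$ for $n<\nu_1$.

If $\Rea a_n\leq m(n)$, put $B_n=B_{a_n,m(n)}$ and let $z_n=a_n^*$ be its pole in the upper half-plane. Otherwise put $B_n=1$ and $z_n=a_n$. Then $\sum(1-B_n(0))<\infty$, and $\Rea z_n>m(n)$ in both cases. With the function $W$ from Lemma~3, set
$$W_n(z)=W(T(z-z_n))\,W(T(z-\overline{z_n})),$$
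where $T=T(n)>0$ is so large that $|W_n(z)-1|\leq2^{-n}$ for $\Rea z\leq m(n)$. The function $B_nW_n$ is entire, its zeros are exactly $a_n$ and $\overline{a_n}$, and it is positive on the real line and bounded in every half-plane $\Rea z\leq h$.

For fixed $h>0$ and large $n$, the function $1-B_n$ has non-negative real part in $\Rea z<h$ and is real at $0$. Hence it is $O(1-B_n(0))$ on compact subsets of this half-plane, uniformly in $n$. So $F=\prod B_nW_n$ converges locally uniformly. All but finitely many factors are bounded by $1+2^{-n}$ for $\Rea z\leq h$, and thus $F$ has the stated properties. We normalize it so that $|F|\leq1$ in the left half-plane.
\medskip

\noindent
2. Next we study $F$ near the negative ray. The numbers
$$\lambda_k=\inf\left\{\frac{\log|F(z)|}{\Rea z}\colon\Rea z<0,\ |z|\leq2^{k+2}\right\},\quad k\geq0,$$
are non-negative and do not increase. Replacing $F(z)$ by $F(z)\exp(-z\lim\lambda_k)$, which preserves all properties from Step~1, we may assume that $\lambda_k\to0$. For $k\geq2$ let
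$$F_k(t)=F(z)e^{-\lambda_kz},\quad z=2^k(t-2).$$
Then $|F_k|\leq1$ for $|t|<2$. Write $\max_{|t|\leq1/4}|F_k(t)|=e^{-m_k}$.

Let $\omega$ be the harmonic measure of the circle $|\zeta+2|=1/4$ in the domain
$$\{\zeta\colon\Rea\zeta<0,\ |\zeta|<4,\ |\zeta+2|>1/4\}.$$
By Hopf's lemma $\omega(\zeta)\geq c|\Rea\zeta|$ for $|\zeta|\leq1$, and by the maximum principle
$$\log|F(2^k\zeta)|-\lambda_k2^k\Rea\zeta\leq-m_k\omega(\zeta).$$
Therefore $\lambda_{k-2}\geq\lambda_k+c2^{-k}m_k$. The numbers
$$N_k=1+M_k+2^k(\lambda_{k-2}-\lambda_k),\quad k\geq2,$$
thus satisfy $m_k\leq CN_k$ and $\sum2^{-k}N_k<\infty$. We apply Lemma~1 to $F_k$ with $n=CN_k$ and use $(iii')$. This shows that $F_k$ is a finite sum of $CN_k$-regular functions. Adding the inequalities \eqref{har} for these functions, we also get
\begin{equation}\label{low}
F_k(\tau)\geq e^{-CN_k},\quad-3/4\leq\tau\leq3/4.
\end{equation}

The intervals $J_k=[-\frac83\,2^k,-\frac43\,2^k]$, $k\geq2$, cover the ray $x\leq-16/3$. Let $\lambda(x)$ be the continuous function which equals $\lambda_1$ for $x\geq-16/3$ and is linear on each $J_k$, with value $\lambda_k$ at the left end and $\lambda_{k-1}$ at the right end.
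\medskip

\noindent
3. Now we define $K$. Put $H_0(z)=F(z)e^{-\lambda_1z}$ and
$$L(x)=\sup_y|H_0'(x+iy)|/H_0(x).$$
As $H_0$ is bounded in vertical strips, $L$ is locally bounded. Choose $T_j\geq1$ such that $L\leq T_j$ on $[2^j,2^{j+1}]$, and set
$$K(z)=\sum_{j=2}^\infty N_j\big(\kappa(T_j(z-2^j))-\kappa(-T_j2^j)\big).$$
The $j$-th term vanishes at $0$. Its derivative is $N_j(e^{T_j(z-2^j)}-1)/(z-2^j)$, of modulus at most $4N_j2^{-j}$ for $\Rea z\leq2^{j-1}$. So $K$ is entire, and on the real line $K'$ increases from $0$ to $\infty$. We write
$$V(x)=K''(x),\quad D(x,y)=K(x)-\Rea K(x+iy).$$
Then $V=\sum N_jV_j$, where $V_j(x)=T_j^2\kappa''(T_j(x-2^j))$. Lemma~3 and $N_j\geq1$ give
\begin{align}
|K'''(x+iy)|&\leq C\sum N_jV_j(x)^{3/2}\leq CV(x)^{3/2},\label{K3}\\
D(x,y)&\geq c\sum N_j\log(1+V_j(x)y^2)\geq c\log(1+V(x)y^2)\label{KD}
\end{align}
for all real $x$ and $y$. Since $V\geq T_j^2/2$ on $[2^j,2^{j+1}]$, we have
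\begin{equation}\label{KL}
L(x)\leq C\,V(x)^{1/2},\quad x\geq-16/3.
\end{equation}
For $x\leq0$ the product $V_j(x)(2^j+|x|)^2$ lies between two positive constants. Hence for $k\geq2$ and $\xi,\eta\in[-3\cdot2^k,-2^k]$,
\begin{equation}\label{KV}
c4^{-k}N_k\leq V(\xi)\leq CV(\eta),\quad
D(\xi,y)\geq c\sum_{j\geq k}N_j\min\{1,4^{-j}y^2\}.
\end{equation}

\noindent
4. For large $A$ put
$$\phi_x(y)=\exp\big(A(K(x+iy)-K(x)-iyK'(x))\big),\quad w_x=(AV(x))^{-1/2}.$$
Then $|\phi_x(y)|=e^{-AD(x,y)}$. By \eqref{KD} and Bernoulli's inequality,
\begin{equation}\label{dom}
|\phi_x(w_xs)|^{1/2}\leq(1+s^2/A)^{-cA}\leq C(1+s^2)^{-2}.
\end{equation}
By \eqref{K3} we have $\phi_x(w_xs)=\exp(-s^2/2+O(|s|^3A^{-1/2}))$, uniformly in $x$. So $w_x^{-1}\int\phi_x\,dy\to\sqrt{2\pi}$ as $A\to\infty$, uniformly in $x$, and we may assume that
\begin{equation}\label{main}
\int_{-\infty}^\infty\phi_x(y)\,dy\geq2w_x\quad\mbox{for all }x.
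\end{equation}
This integral is real by symmetry, as are the integrals estimated from below in what follows.

The function $f=Fe^{AK}$ has the zero sequence $E$. By \eqref{dom} and Cauchy's theorem,
$$p(u)=\frac1{2\pi}\int_{-\infty}^\infty f(x+iy)e^{-(x+iy)u}\,dy$$
is a continuous function which does not depend on $x$. It is $O(e^{-xu})$ for every real $x$, and Fourier inversion gives $f(z)=\int e^{zu}p(u)\,du$ for all $z$. For $x\leq0$ we have $|F(x+iy)|\leq1$ and $K(x)\leq0$, so
$$|p(u)|\leq Cw_xe^{-xu}\leq C(1+|x|)e^{-xu}.$$
Letting $x\to-\infty$, we see that $p(u)=0$ for $u<0$.

It remains to prove that $p(u)>0$ for $u>0$. The continuous function $AK'+\lambda$ tends to $0$ at $-\infty$ and to $\infty$ at $+\infty$. So we can choose $x$ with $AK'(x)+\lambda(x)=u$. Then $p(u)$ is a positive multiple of
$$I(x)=\int_{-\infty}^\infty H(x+iy)\phi_x(y)\,dy,\quad\mbox{where}\quad H(z)=F(z)e^{-\lambda(x)z}.$$
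We show that one choice of $A$ makes $I(x)$ positive for all real $x$.

If $x\geq-16/3$, then $H=H_0$ and $|H(x+iy)-H(x)|\leq H(x)L(x)|y|$. From \eqref{KL}, \eqref{dom} and \eqref{main} we obtain
$$I(x)\geq H(x)\big(2w_x-CL(x)w_x^2\big)\geq H(x)w_x\big(2-CA^{-1/2}\big)>0$$
for large $A$.
\medskip

\noindent
5. Let now $x\in J_k$, and write $N=N_k$, $\rho=2^k/12$ and $w=w_x$. In this step we estimate the part of $I(x)$ with $|y|\geq\rho$.

For such $y$ let $l\geq k$ be the least integer with $|x+iy|\leq2^{l+2}$. Then $|y|\geq2^l/12$. The definitions of $\lambda_l$ and $N_j$ give
$$\log|H(x+iy)|\leq(\lambda_{k-1}-\lambda_l)|x|\leq3\sum_{j=k}^lN_j,$$
while $H(x)\geq e^{-CN}$ by \eqref{low} and $\lambda(x)\geq\lambda_k$. By \eqref{KV} we have $D(x,y)\geq c\sum_{j=k}^lN_j$. Hence $|H(x+iy)|\leq H(x)e^{CD(x,y)}$, and for large $A$,
$$|H(x+iy)\phi_x(y)|\leq H(x)e^{-cAN}|\phi_x(y)|^{1/2}.$$
Using \eqref{dom}, we conclude that
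\begin{equation}\label{tail}
\int_{|y|\geq\rho}|H(x+iy)\phi_x(y)|\,dy\leq Ce^{-cAN}H(x)w.
\end{equation}
For real $\xi$ with $|\xi-x|\leq\rho$, the inequalities \eqref{KV} give
\begin{equation}\label{loc}
cw\leq w_\xi\leq Cw,\quad V(\xi)\geq cN/\rho^2,\quad D(\xi,y)\geq cN\min\{1,y^2/\rho^2\}.
\end{equation}
So $|\phi_\xi(y)|\leq e^{-cAN}|\phi_\xi(y)|^{1/2}$ for $|y|\geq\rho$, and \eqref{dom} yields
\begin{equation}\label{tail2}
\rho|\phi_\xi(\pm\rho)|+\int_{|y|\geq\rho}|\phi_\xi(y)|\,dy\leq Ce^{-cAN}w.
\end{equation}

\noindent
6. Finally we treat the part with $|y|\leq\rho$. As $0\leq\lambda(x)-\lambda_k\leq2^{-k}N$, Step~2 shows that $H$ is a finite sum of functions $G$ which are $CN$-regular in the variable $t=2+2^{-k}z$. The segment $[x-\rho,x+\rho]$ corresponds to a part of $[-3/4,3/4]$. We regard $G$ as a function of $z$ and write $\gamma=G'/G$. Then \eqref{reg} gives
\begin{equation}\label{regz}
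|\gamma(\xi)|\leq CN/\rho,\quad
\big|G(\xi+\zeta)e^{-\gamma(\xi)\zeta}\big|\leq G(\xi)e^{CN|\zeta|^2/\rho^2}
\end{equation}
for $\xi$ in this segment and complex $\zeta$ with $|\zeta|\leq\rho$. The contribution of $G$ is
$$I_G=\frac1i\int_{x-i\rho}^{x+i\rho}G(z)e^{\Psi(z)}dz,\quad
\Psi(z)=A\big(K(z)-K(x)-K'(x)(z-x)\big).$$
By \eqref{loc} we have $\pm\Psi'(x\pm\rho)\geq cAN/\rho$. So for large $A$ there is a point $\xi\in(x-\rho,x+\rho)$, depending on $G$, with $\gamma(\xi)+\Psi'(\xi)=0$. Since $\Psi$ is convex and $\Psi(x)=\Psi'(x)=0$, for $\eta$ between $x$ and $\xi$ we have
$$0\leq\Psi(\eta)\leq\rho|\Psi'(\xi)|\leq CN.$$

We replace the path of integration by the broken line with vertices $x-i\rho$, $\xi-i\rho$, $\xi+i\rho$, $x+i\rho$. On its horizontal sides $|G|\leq e^{CN}G(x)$ by \eqref{har}, and $|e^{\Psi(\eta\pm i\rho)}|=e^{\Psi(\eta)}|\phi_\eta(\pm\rho)|$. By \eqref{tail2} these sides contribute at most $e^{CN-cAN}G(x)w$ in modulus. The vertical side contributes
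\begin{equation}\label{vert}
G(\xi)e^{\Psi(\xi)}\int_{-\rho}^\rho R(y)\phi_\xi(y)\,dy,\quad
R(y)=\frac{G(\xi+iy)}{G(\xi)}e^{-i\gamma(\xi)y}.
\end{equation}
Here $R(0)=1$ and $R'(0)=0$. We claim that for $-\rho\leq y\leq\rho$,
$$|R(y)-1|\leq C\frac{Ny^2}{\rho^2}e^{CNy^2/\rho^2}\leq CV(\xi)y^2e^{CD(\xi,y)}.$$
By \eqref{regz}, $R$ is bounded by a constant in the complex disk $|y|\leq\rho/\sqrt N$, so there the first inequality follows from the Schwarz lemma. For larger $|y|$ it follows from \eqref{regz} directly. The second inequality is a consequence of \eqref{loc}.

For large $A$ we have $e^{CD(\xi,y)}|\phi_\xi(y)|\leq|\phi_\xi(y)|^{1/2}$, and so by \eqref{dom},
$$\int_{-\rho}^\rho|R(y)-1|\,|\phi_\xi(y)|\,dy\leq CV(\xi)w_\xi^3=Cw_\xi/A.$$
Together with \eqref{main} and \eqref{tail2}, this shows that the integral in \eqref{vert} is at least $w_\xi$ for large $A$. As $G(\xi)\geq e^{-CN}G(x)$ by \eqref{har}, and $\Psi(\xi)\geq0$, we arrive at
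$$I_G\geq\big(e^{-CN}-e^{CN-cAN}\big)G(x)w.$$
Summing over $G$ and using \eqref{tail}, we get
$$I(x)\geq\big(e^{-CN}-e^{CN-cAN}\big)H(x)w.$$
The right-hand side is positive once $A>2C/c$. Since $N\geq1$, none of the lower bounds imposed on $A$ depends on $k$, $x$ or $G$. Thus $p(u)>0$ for all $u>0$, and Theorem~1 is proved.

\section{Proof of Theorem 2}

Let $\gamma=P_k'/P_k$ and $-3/4\leq\tau\leq3/4$. The zeros $b$ of $P_k$ satisfy $|\tau-b|<3$, so $|\gamma(\tau)|\leq3s(P_k)$. Moreover,
$$\frac{P_k(t)}{P_k(\tau)}e^{-\gamma(\tau)(t-\tau)}=\prod_b(1+v_b)e^{-v_b},\quad v_b=\frac{t-\tau}{\tau-b}.$$
Since $|(1+v)e^{-v}|\leq e^{|v|^2/2}$ for all complex $v$, the polynomial $P_k$ is $3s(P_k)$-regular. Thus \eqref{metric} implies $(iii')$, and the construction of Section~2 shows that $E$ is a zero set.

Conversely, let $E$ be a zero set which satisfies the condition on the intervals \eqref{shadow}. Take $G_k$ and $n_k$ from \eqref{Gk} and \eqref{nk}. It suffices to show that $s(P_k)\leq Cn_k$ for large $k$. As $\log G_k$ is convex on the real line, Lemma~1 gives
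\begin{equation}\label{conv}
\sum_{P_k(b)=0}\Rea\frac1{(t-b)^2}\leq Cn_k,\quad-7/5\leq t\leq7/5.
\end{equation}
The zeros whose distance from $[-1,1]$ is at least $1/8$ contribute at most $64\deg P_k\leq Cn_k$ to $s(P_k)$. If there are other zeros, let $b_0$ be one of them with the least positive imaginary part $\beta$, and put $t=\Rea b_0+2\beta$. Then $|t|\leq11/8$. The point $t$ lies in the rescaled interval \eqref{shadow} belonging to $b_0$, and hence in none of those belonging to other zeros. So $|t-\Rea b|\geq2|\Ima b|$ for all $b$, and all terms in \eqref{conv} are non-negative. The term with $b=b_0$ equals $3/(25\beta^2)$, whence $\beta^{-2}\leq Cn_k$.

The zeros in the upper half-plane at distance less than $1/8$ from $[-1,1]$ have imaginary parts at least $\beta$, and their real parts are at least $4\beta$ apart. Together with their conjugates they contribute at most $C\beta^{-2}\leq Cn_k$ to $s(P_k)$. This proves the theorem.

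\section{Proof of Theorem 3}

Let $q_mv^m$ be the leading term of $Q$, and put $v_j=\exp(2^{-j}z+4^j)$. On compact sets the $j$-th factor of $F_Q$ is $\exp(m2^{-j}z)(1+O(e^{-4^j}))$. For $\Rea z\leq h$ its modulus is at most $\exp(m2^{-j}h)(1+O(e^{-4^j}))$. So $F_Q$ is entire, positive on the real line and bounded in each half-plane $\Rea z\leq h$, which gives $(i)$ and $(ii)$. If $Q$ has non-negative coefficients, then the partial products are absolutely monotonic, and so is their limit.

Suppose now that a function \eqref{am} has the same zeros as $F_Q$. Then $f=F_Qe^g$ with a real entire function $g$. In the left half-plane $f$ and $F_Q$ are bounded and have the same Blaschke product, so $\Rea g$ is a difference of positive harmonic functions there. By Harnack's inequality $\Rea g(z)=O(|z|)$ as $z\to\infty$ in the angle $|\arg z-\pi|\leq\pi/4$. Consequently $g''(z)=O(1/|z|)$ in any smaller angle.

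We put $z=-8^k+2^k\zeta$, with $\zeta$ in a compact set, and let $k\to\infty$. Then $g(z)$ differs from a real affine function of $\zeta$ by $O(2^{-k})$. We have $v_k=e^\zeta$, and for large $k$,
$$|v_j|\leq\exp(-4^k)\quad\mbox{if }j<k,\qquad|v_j|\geq\exp(4^j/2)\quad\mbox{if }j>k.$$
In the first case $Q(v_j)=Q(0)(1+O(v_j))$, and in the second case $Q(v_j)=q_mv_j^m(1+O(1/v_j))$. Hence there are real $\alpha_k,\beta_k$ such that
$$e^{\alpha_k+\beta_k\zeta}f(-8^k+2^k\zeta)\to Q(e^\zeta)$$
locally uniformly. For $\zeta=iy$ the left-hand side is a positive definite function of $y$. So $Q(e^{iy})$ is positive definite, and the coefficients of $Q$ are non-negative.

\section*{Appendix: The exponential integral}

Here we verify the properties of $\kappa$ used in Section~2. Euler's constant is denoted by $\gamma_0$.
\medskip

\noindent
{\bf Lemma 3.} {\em We have $c\leq(1+|x|)^2\kappa''(x)\leq C$ for $x\leq0$, and $\kappa''(x)\geq1/2$ for $x\geq0$. For all real $x$ and $y$,
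$$|\kappa'''(x+iy)|\leq C\kappa''(x)^{3/2},\quad
\kappa(x)-\Rea\kappa(x+iy)\geq c\log\big(1+\kappa''(x)y^2\big).$$
The real entire function $W(z)=-ze^{\gamma_0+\kappa(z)}$ has a simple zero at $0$ and no other zeros, and $W(z)\to1$ as $z\to\infty$ in any half-plane $\Rea z\leq h$.}
\medskip

\noindent
{\em Proof.} We have
$$\kappa''(x)=\int_0^1ue^{xu}du,\quad|\kappa'''(x+iy)|\leq\int_0^1u^2e^{xu}du,$$
$$\Delta:=\kappa(x)-\Rea\kappa(x+iy)=\int_0^1e^{xu}\,\frac{1-\cos uy}u\,du.$$
We shall use the inequality
\begin{equation}\label{cin}
\int_0^v\frac{1-\cos u}u\,du\geq c\log(1+v^2),\quad v>0.
\end{equation}
It holds because the ratio of the integral to the logarithm is continuous and positive, with limits $1/4$ at $0$ and $1/2$ at $\infty$.

Let $x\leq0$ and $\ell=1+|x|$. Then $e^{xu}\leq e^{1-\ell u}$ on $[0,1]$, and $e^{xu}\geq1/e$ on $[0,1/\ell]$. This gives $c\ell^{-2}\leq\kappa''(x)\leq C\ell^{-2}$ and $|\kappa'''(x+iy)|\leq C\ell^{-3}$. With \eqref{cin} it also gives $\Delta\geq c\log(1+y^2/\ell^2)$. The asserted inequalities follow.

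Let $x\geq0$. Then $1/2\leq\kappa''(x)\leq e^x$ and $|\kappa'''(x+iy)|\leq\kappa''(x)$. For $|y|\leq1$ we have $\Delta\geq\kappa''(x)y^2/3$. For $|y|\geq1$ we have $\Delta\geq c\log(1+y^2)$ by \eqref{cin}, and also
$$\Delta\geq e^{x/2}\int_{1/2}^1(1-\cos uy)\,du\geq ce^{x/2}\geq c\log(1+\kappa''(x)).$$
Adding the last two estimates gives the required bound.

Finally, $W(-s)=\exp(-E_1(s))$ for $s\notin(-\infty,0]$, where
$$E_1(s)=-\gamma_0-\log s-\kappa(-s)=e^{-s}\int_0^\infty\frac{e^{-v}}{s+v}\,dv$$
is the exponential integral; see \cite[\S5.1]{AS}. If $s\to\infty$ with $\Rea s\geq-h$, then $e^{-s}$ stays bounded and the distance from $s$ to the negative ray tends to $\infty$. So $E_1(s)\to0$, as required.

\begin{thebibliography}{99}
\bibitem{AS} M. Abramowitz and I. A. Stegun, Handbook of mathematical functions, National Bureau of Standards, Washington, 1964.
\bibitem{DA} V. De Angelis, Asymptotic expansions and positivity of coefficients for large powers of analytic functions, Int. J. Math. Math. Sci. (2003), no.~16, 1003--1025.
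\bibitem{E} T. Erd\'elyi, Estimates for the Lorentz degree of polynomials, J. Approx. Theory 67 (1991), 187--198.
\bibitem{ES} T. Erd\'elyi and J. Szabados, On polynomials with positive coefficients, J. Approx. Theory 54 (1988), 107--122.
\bibitem{H} W. K. Hayman, A generalisation of Stirling's formula, J. Reine Angew. Math. 196 (1956), 67--95.
\bibitem{KO} I. P. Kamynin and I. V. Ostrovskii, Zero sets of entire Hermitian-positive functions, Siberian Math. J. 23 (1982), 344--357.
\bibitem{KV1} O. M. Katkova and A. M. Vishnyakova, A note on zero sets of absolutely monotonic functions, Vestnik Kharkov Univ., Ser. Mat. 49 (2000), no.~475, 70--75.
\bibitem{KV2} O. M. Katkova and A. M. Vishnyakova, Zero sets of entire absolutely monotonic functions, in: Entire functions in modern analysis, Israel Math. Conf. Proc. 15 (2001), 173--205.
\bibitem{KV3} O. M. Katkova and A. M. Vishnyakova, On the zeros of entire absolutely monotonic functions, Mat. Fiz. Anal. Geom. 11 (2004), no.~1, 25--44.
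\bibitem{O} I. V. Ostrovskii, Zeros of entire characteristic functions of distributions with support on the half-axis, Theory Probab. Appl. 33 (1988), 167--171.
\end{thebibliography}
\end{document}
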